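# Sharp bounds on the quasinormal modes of thick branes in $f(R)$ gravity and the spectrum of wide branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the tensor quasinormal modes of flat, $\mathbb Z_2$-symmetric, asymptotically AdS thick branes in ghost-free $f(R)$ gravity. For any $f$ and any scalar potential, we prove that at every frequency the brane reflects gravitons no more strongly than two thin walls enclosing a flat slab. This bound is sharp. For branes with an analytic tail it yields a resonance-free region at all frequencies. At low frequency it requires every mode $m=\omega-i\gamma$ to obey $\gamma\ge\frac{\pi}{4}\ell^2\omega^3$ to leading order, where $\ell$ is fixed by the asymptotic AdS region and the four-dimensional Planck mass. We then find all low-frequency, weakly damped modes of the wide plateau brane in $R+\alpha R^2$ gravity. This proves the approximately arithmetic progression previously seen numerically, gives its corrections and damping rates, and shows that the constant $\pi/4$ is optimal.

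## I. Introduction

Gravitational-wave detectors now resolve the ringdown of merging black holes [1]. The ringdown is described by quasinormal modes (QNMs), whose complex quasinormal frequencies (QNFs) encode the geometry of the source [2]. Such modes occur whenever waves can leak out of a confining region.

Braneworlds provide an example. In the Randall–Sundrum model [3] and its thick versions [4], the massless graviton is bound to the brane, while massive gravitons escape into the bulk. Their QNMs have been computed for thin branes [5] and for thick and split branes [6]. In $f(R)$ gravity, the higher-curvature terms deform the potential that traps these modes [7,8].

E, Zhu and Liu [9] computed the tensor QNFs of two families of $R+\alpha R^2$ branes numerically. For a warp factor with a plateau, they found very small damping rates and almost equally spaced real parts. Later numerical studies treated two-scalar $f(R)$ branes and $f(R,T)$ branes [10], as well as the instability of the spectrum under small deformations [11]. Jia and Liu [12] obtained analytic relations for a double Pöschl–Teller reference potential and fitted it to split branes. These works treat particular backgrounds. They leave open how long a mode can live on a general brane, and what law the observed progression obeys.

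Several earlier ideas are relevant. Power-law leakage into AdS and its relation to tunneling are known from Ref. [13]. Visser [14] bounded transmission by integrals of a given potential, and Harrell [15] bounded resonance widths in one dimension. The crowding of resonances toward the real axis between distant barriers is a general phenomenon [16]. We also use the monotonicity implied by the null energy condition [17], the hyperbolic geometry of transfer matrices [18], and exterior complex scaling [19].

In this work, we obtain three results. Theorem 1 is a sharp reflection bound that depends on the brane only through its asymptotic slope. Theorem 2 turns it into a lower bound on the damping, with constants independent of the interior of the brane. Theorem 3 gives the long-lived spectrum of the plateau brane, which saturates that bound.

Section II describes the backgrounds. Section III proves the theorems and compares them with Ref. [9]. Section IV contains the conclusions.

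## II. Thick brane model in $f(R)$ gravity

We set the five-dimensional gravitational coupling to one and consider

$$
\mathcal L=\tfrac12f(R)-\tfrac12(\partial\varphi)^2-V(\varphi),\qquad ds^2=a^2(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2, \tag{1}
$$

with $a=e^A$ and $dy=a\,dz$. Primes on background fields denote $y$ derivatives. One combination of the field equations [9] is

$$
\varphi'^2=-3f_RA''+f_R'A'-f_R''. \tag{2}
$$

The profile $h(z)$ of a transverse-traceless perturbation of mass $m$ satisfies [7]

$$
(wh_z)_z+m^2wh=0,\qquad w=a^3f_R . \tag{3}
$$

The function $\psi=w^{1/2}h$ obeys the Schrödinger-like equation with potential $W=(w^{1/2})_{zz}/w^{1/2}$.

We assume throughout that the geometry is even in $y$, that $\varphi$ is real, and that $f_R>0$. We also assume $A'\to-k_\infty<0$ and $f_R\to f_\infty>0$ as $y\to\infty$.

Define $g=(w(0)/w)^{1/3}$, the normalized inverse warp factor of the Einstein frame. Differentiating twice and using Eq. (2) gives

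$$
g_{zz}=\frac{w(0)^{1/3}a}{3f_R^{4/3}}\left(\varphi'^2+\frac{4f_R'^2}{3f_R}\right)\ge0 . \tag{4}
$$

Thus $g$ is convex, $g(0)=1$, and $g_z$ increases from $0$ to

$$
\kappa=k_\infty\,(w(0)/f_\infty)^{1/3}.
$$

We also introduce

$$
\mathcal V=\int_0^\infty g^{-3}dz,\qquad \ell^2=\frac1{2\kappa^3\mathcal V}=\frac{f_\infty}{k_\infty^3\int_{-\infty}^{\infty}a^2f_R\,dy}. \tag{5}
$$

The last integral is the squared four-dimensional Planck mass. Since $g\le1+\kappa z$, we have $\ell\le1/\kappa$.

We allow upward jumps of $g_z$, which describe thin walls. The extremal geometry will be the *slab brane*

$$
g=1+\kappa\max(|z|-Z,0). \tag{6}
$$

It is a limit of smooth branes of Einstein gravity.

Defining QNMs requires analytic continuation in the asymptotic region. We say that the *tail condition* holds at $z=Z$ if there is a coordinate $X\ge X_0>0$ on $z\ge Z$ with the following properties. The functions $N=dz/dX$ and $w$ extend analytically and without zeros to

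$$
\mathcal S=\{X_0+se^{i\theta}:s\ge0,\ 0\le\theta\le\pi/4\}.
$$

On $\mathcal S$, they satisfy $N\to1$ at infinity and

$$
|N^2-1|+|XN_X/N|+|3+Xw_X/w|\le\varepsilon_0 . \tag{7}
$$

Here $\varepsilon_0$ is a small absolute constant. The condition places no restriction on $|z|<Z$. It implies $g(Z)/\kappa\le g(Z)/g_z(Z)\le2X_0$. The slab brane satisfies it with $X_0=1/\kappa$.

### A. Model A

The first model of Ref. [9] has $f=R+\alpha R^2$ and $a=\mathrm{sech}^B(ky)$. Take $X=e^{Bky}/(2^BBk)$. Then $N=(1+e^{-2ky})^B$, and $X^3w$ is analytic and nonzero at $e^{-2ky}=0$. The tail condition therefore holds for large $Z$.

### B. Model B

The second model has the same $f$ and $a=\tanh(y+b)-\tanh(y-b)$, in units $k=1$. With $x=e^{2(y-b)}$ and $\epsilon=e^{-4b}$,

$$
a=\frac{2(1-\epsilon)}{\mathcal N},\qquad \mathcal N=(1+x)\left(1+\frac\epsilon x\right),\qquad m\,dz=\mu\,\mathcal N\frac{dx}{x},\qquad \mu=\frac{m}{4(1-\epsilon)} . \tag{8}
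$$

The center of the brane is at $x=e^{-2b}$. Put $u=1/(1+x)$. From $R=-20A'^2-8A''$ we find, for $y\ge0$,

$$
f_R=F(u)+O(\epsilon/x),\qquad F=1+\alpha(1-u)(224u-160). \tag{9}
$$

Hence $f_\infty=1-160\alpha$, and $F>0$ on $[0,1]$ exactly when $-7/32<\alpha<1/160$. For fixed $\alpha$ in this range and any constant $x_1$, the tail condition holds with $X=(x+x_1)/[4(1-\epsilon)]$. The value of $X_0$ can be chosen independently of $b$ for large $b$.

## III. Quasinormal modes of thick branes

We use the time dependence $e^{-imt}$ and work on $z\ge0$. The letters $C$ and $c$ denote positive constants. Set $q=3g_z/g\ge0$ and $j=h_z/m$. Equation (3) becomes

$$
h_z=mj,\qquad j_z=-mh+qj. \tag{10}
$$

With $\eta=j/h$, the local reflection amplitude satisfies

$$
r=\frac{1+i\eta}{1-i\eta},\qquad r_z=-2imr-\frac q2(1-r^2). \tag{11}
$$

A QNF is a value $m\neq0$ for which the outgoing solution is even or odd, so that $r(0)=\pm1$. We write $m=\omega-i\gamma$ with $\omega>0$. Self-adjointness gives $\gamma\ge0$.

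### A. The outgoing solution

On the tail, define

$$
P=w/N,\qquad \nu=N^2-1,\qquad \beta=-3/X-P_X/P.
$$

Then $\lambda=h_X/h$ obeys $\lambda_X=-m^2(1+\nu)-\lambda^2+(3/X+\beta)\lambda$. The outgoing solution for $\nu=\beta=0$ is

$$
G=\tfrac12(pX)^2K_2(pX),\qquad \lambda_0=G_X/G,\qquad p=-im. \tag{12}
$$

Let $E(X)=\min(|m|^2|X|,|m|)$.

**Lemma.** *Under the tail condition, for $m\ne0$ and $|\arg m|\le\pi/8$, there is a solution $\lambda$, analytic in $m$, with $\lambda\to im$ as $X\to\infty$ and $|\lambda-\lambda_0|\le C\varepsilon_0E$ on $\mathcal S$.*

*Proof.* The difference $d=\lambda-\lambda_0$ solves the Riccati equation if

$$
d(X)=\frac1{P(X)G^2(X)}\int_X^\infty PG^2\left[m^2\nu-\beta\lambda_0+d^2\right]dX', \tag{13}
$$

where the path is $X'=X+se^{i\pi/4}$.

The only zeros of $K_2$ in $|\arg t|<\pi$ lie near $-1.3\pm0.4i$ [20], whereas $|\arg(pX)|\le5\pi/8$. The small- and large-argument forms of $K_2$ therefore show that $|G|$ is comparable to $(1+|mX|)^{3/2}|e^{imX}|$, and that $|\lambda_0|\le CE$. Together with Eq. (7), this gives

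$$
\left|\frac{PG^2(X')}{PG^2(X)}\right|\le C\left|\frac X{X'}\right|^{5/2}e^{-c|m|s}. \tag{14}
$$

The integral of this bound over $s$ is at most $CE(X)/|m|^2$.

If $|d|\le\rho E$, the bracket in Eq. (13) is at most $C(\varepsilon_0+\rho^2)|m|^2$. For small $\varepsilon_0$, Eq. (13) is therefore a contraction on a ball of radius $C\varepsilon_0$ in the norm $\sup|d|/E$. The iterates are analytic in $X$ and $m$, and so is their limit.

Finally, $\rho_\infty=\limsup_{X\to\infty}|d|/|m|$ obeys $\rho_\infty\le C\rho_\infty^2$ and $\rho_\infty\le C\varepsilon_0$. Hence $\rho_\infty=0$. ∎

For $\operatorname{Im}m>0$ this is the decaying solution. The lemma thus provides the analytic continuation that defines QNMs.

### B. A sharp bound on reflection

Let $H_1,H_2$ be the Hankel functions of the first kind of orders one and two. For $\xi>0$ define

$$
Q_0=\frac{\pi\xi}4\left(|H_2|^2+|H_1|^2\right),\qquad Q_1=\frac{\pi\xi}4\left(|H_2|^2-|H_1|^2\right),\qquad Q_2=\frac{\pi\xi}2\operatorname{Re}(\overline{H_2}H_1), \tag{15}
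$$

and

$$
\tau(\xi)=Q_0-\sqrt{Q_0^2-1}. \tag{16}
$$

We have $0<\tau<1$, and $\tau=\frac\pi8\xi^3[1+O(\xi^2)]$ as $\xi\to0$. The next result does not require the tail condition.

**Theorem 1.** *For every real $m>0$ and every $z\ge0$, the outgoing solution satisfies*

$$
\frac{1-|r|}{1+|r|}\ge\tau\!\left(\frac{mg(z)}\kappa\right). \tag{17}
$$

*Moreover, the transmission probability through the whole brane obeys $T(m)\ge Q_0(m/\kappa)^{-2}$. Every real solution of unit asymptotic amplitude obeys $\psi(z)^2\le1/\tau(mg(z)/\kappa)$. For each $m$, all three bounds are attained by slab branes.*

*Proof.* Convexity gives $\int_z^\infty|W|=O(1/z)$, because $W=q^2/4-q_z/2$ and $q_z=3g_{zz}/g-3g_z^2/g^2$. The Jost solution therefore exists and has $r=O(1/z)$.

Its flux $wJ$, with $J=\operatorname{Im}(\bar hj)$, is a positive constant. Put

$$
S_0=\frac{|h|^2+|j|^2}{2J},\qquad S_1=\frac{|h|^2-|j|^2}{2J},\qquad S_2=\frac{\operatorname{Re}(\bar hj)}J. \tag{18}
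$$

Then $S_0^2-S_1^2-S_2^2=1$ and $(1-|r|)/(1+|r|)=S_0-\sqrt{S_0^2-1}$. By Eq. (10),

$$
\partial_zS_0=-qS_1,\qquad \partial_zS_1=2mS_2-qS_0,\qquad \partial_zS_2=-2mS_1. \tag{19}
$$

The $Q_i$ are the same quantities for pure AdS, where $m=1$, $q=3/\xi$ and $h=\xi^2H_2$. Write $\Sigma=(Q_1^2+Q_2^2)^{1/2}$.

We first show that $Q_1,Q_2>0$ and that $\xi\Sigma^3/Q_2$ decreases. Nicholson's formula [20] reads

$$
|H_1(\xi)|^2=\frac8{\pi^2}\int_0^\infty K_0(2\xi\sinh t)\cosh2t\,dt .
$$

The recurrence $H_2=H_1/\xi-\partial_\xi H_1$ gives $Q_2=\frac\pi2(1-\frac\xi2\partial_\xi)|H_1|^2$. Substituting $s=2\sinh t$ and integrating by parts, we obtain

$$
Q_2=\frac2\pi\int_0^\infty K_0(\xi s)\left(4\varrho-\frac2\varrho-\frac1{2\varrho^3}\right)ds,\qquad \varrho=\sqrt{1+s^2/4}. \tag{20}
$$

The bracket is positive and increasing in $s$. Rescaling $s$ then shows that $\xi Q_2$ decreases.

Since $K_0$ is the Laplace transform of a positive measure, so is $Q_2$. It is therefore decreasing and log-convex. From $Q_1=-\frac12\partial_\xi Q_2$, it follows that $Q_1/Q_2$ is positive and decreasing. Hence

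$$
\xi\Sigma^3/Q_2=(\xi Q_2)\,Q_2\,(1+Q_1^2/Q_2^2)^{3/2}
$$

decreases, as claimed.

Now fix $\tilde\kappa>\kappa$ and set $\xi=mg(z)/\tilde\kappa$ and $v=g_z/\tilde\kappa$. The function $v$ is nondecreasing and bounded away from $1$, and $q=3mv/\xi$. As functions of $z$, the $Q_i(\xi)$ satisfy Eq. (19) with $m$ replaced by $mv$. Define

$$
D=S_0Q_0-S_1Q_1-S_2Q_2-1,\qquad U=\frac{Q_0-S_0}\Sigma .
$$

Both vectors lie on the future unit hyperboloid, so $D\ge0$. Differentiation gives

$$
D_z=2m(1-v)(S_1Q_2-S_2Q_1),\qquad U_z=\frac q{\Sigma^3}\left[Q_2(S_1Q_2-S_2Q_1)-Q_1D\right].
$$

The function

$$
\sigma=\frac v{1-v}\,\frac{3Q_2}{2\xi\Sigma^3}
$$

is a product of nonnegative nondecreasing functions of $z$. The two derivatives above combine into

$$
\mathrm d(U-\sigma D)=-D\,\mathrm d\sigma-\frac{qQ_1D}{\Sigma^3}\,\mathrm dz\le0 . \tag{21}
$$

As $z\to\infty$, the quantities $S_0-1$, $Q_0-1$ and $D$ are $O(\xi^{-2})$, while $\Sigma\sim Q_2\sim3/(2\xi)$. Thus $U-\sigma D\to0$. Equation (21) then gives $U\ge\sigma D\ge0$ everywhere. Letting $\tilde\kappa\downarrow\kappa$, we find $S_0\le Q_0(mg/\kappa)$, which is Eq. (17).

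Normalize the outgoing solution by $\psi\sim e^{imz}$. The Wronskian of $\psi(z)$ and $\psi(-z)$ gives $T=1/(S_0^2-S_1^2)$, evaluated at $z=0$. Also $|\psi|^2=S_0+S_1\le1/\tau$, and every real solution of unit amplitude has the form $\operatorname{Re}(e^{i\theta}\psi)$. This proves the other two bounds.

Inside a slab brane, $S_0=Q_0(m/\kappa)$ and $(S_1,S_2)$ rotates uniformly. Choosing $Z$ so that $S_1(0)=0$ saturates the bound on $T$. Choosing it so that $S_1(0)=\Sigma$ saturates the bound on $\psi(0)^2$. ∎

In particular, no arrangement of sub-branes can act as a better mirror than the slab.

### C. A lower bound on the damping

Let $g_Z=g(Z)$ and $\mathcal V_Z=\int_0^Zg^{-3}dz$.

**Theorem 2.** *There are absolute constants $C$ and $c$ with the following property. If the tail condition holds at $Z$, every QNF $m=\omega-i\gamma$ with $\omega>0$ satisfies*

$$
g_Z^3\tanh(\gamma\mathcal V_Z)+CX_0\gamma\ \ge\ \tau(\omega g_Z/\kappa). \tag{22}
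$$

*If in addition $\omega X_0\le c$, then*

$$
\gamma\ \ge\ \frac\pi4\,\ell^2\omega^3\,(1-C\omega X_0). \tag{23}
$$

*Proof.* Fix a small constant $c_1$. We have $\tau(\xi)\le C\min(1,\xi)$, $g_Z/\kappa\le2X_0$ and $\ell\le2X_0$. Both inequalities are therefore immediate if $\gamma\ge c_1\min(\omega,1/X_0)$. Assume the opposite, and write $t=(1-|r|)/(1+|r|)$.

*Interior.* Equation (11) gives

$$
\partial_z(1-|r|^2)=4\gamma|r|^2+q\operatorname{Re}r\,(1-|r|^2).
$$

Since $|r(0)|=1$, it follows that $|r|\le1$ on $[0,Z]$. It also follows that $t_z\le\gamma(1-t^2)+qt$ almost everywhere. Because $g\ge1$, the function $\hat t=t/g^3$ satisfies $\hat t_z\le\gamma g^{-3}(1-\hat t^{\,2})$, with $\hat t(0)=0$. Hence

$$
t(Z;m)\le g_Z^3\tanh(\gamma\mathcal V_Z). \tag{24}
$$

*Exterior.* By the lemma, $\eta(Z;m)=\lambda/(mN)$ is analytic in $m$ and is $O(|m|X_0)$. Cauchy's estimate gives $|\partial_m\eta|\le CX_0$ for $|\arg m|\le\pi/16$.

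At the real frequency $\omega$, we have $\operatorname{Im}\eta>0$ and so $|1-i\eta|\ge1$. For small $c_1$, it follows that $|1-i\eta|\ge\frac12$ on the segment from $\omega$ to $m$. Therefore

$$
t(Z;m)\ge t(Z;\omega)-CX_0\gamma.
$$

Combining this with Eq. (24) and Theorem 1 proves Eq. (22).

*Low frequency.* Put $\mathcal D=g_Z^3\mathcal V_Z$, and note that $\mathcal D\ge Z$. We claim that $|m|\mathcal D$ is bounded below by an absolute constant.

For small $|m|X_0$, the lemma shows that the outgoing solution has $h_z/h$ close to $m^2X_0/2$, with small relative error, at $z=Z$. In particular,

$$
\operatorname{Re}[h_z/(m^2h)]>0,\qquad |h_z/h|\le|m|.
$$

Suppose that $|m|\mathcal D$ were small.

- An even solution with $h(0)=1$ has $h_z=-m^2g^3\int_0^zg^{-3}h$. Thus $h=1+O(|m\mathcal D|^2)$ and $h_z(Z)=-m^2\mathcal D[1+O(|m\mathcal D|^2)]$. This contradicts the first inequality.
- For an odd solution, let $I=g^{-3}h_z$ with $I(0)=1$. Then $|g^{-3}h|\le z\sup|I|$ and $I_z=-m^2g^{-3}h$. Thus $I=1+O(|mZ|^2)$ and $|h/h_z|\le2Z$ at $z=Z$. This contradicts the second inequality.

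This proves the claim, and so $X_0\le C\omega X_0\mathcal D$. Equation (22) now gives

$$
\gamma g_Z^3\mathcal V_Z(1+C\omega X_0)\ge\frac\pi8\left(\frac{\omega g_Z}\kappa\right)^3\left[1-C(\omega X_0)^2\right].
$$

Using $\mathcal V_Z\le\mathcal V$ and Eq. (5), we obtain Eq. (23). ∎

Equation (22) is asymptotically sharp at every frequency. For the slab brane, the QNFs solve $m=[n\pi+i\ln r(Z;m)]/(2Z)$ with integer $n$. Here $r(Z;m)$ is independent of $Z$ and is nonzero for real $m$. As $Z\to\infty$, roots approach any given $\omega>0$, with $\tanh(\gamma Z)\to\tau(\omega/\kappa)$ and $X_0\gamma\to0$.

### D. The long-lived spectrum of Model B

Define

$$
\begin{aligned}
\Lambda&=b-\frac12-\frac{8\alpha}3,\qquad y_1(u)=-\ln(1-u)-u+\alpha\left(\frac{224}3u^3-80u^2\right),\\
\mathcal C(\alpha)&=\int_0^1\left[\frac{y_1^2}{1-u}\left(\frac1{Fu^5}-Fu\right)-\frac{f_\infty}{4u}\right]du .
\end{aligned}\tag{25}
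$$

The integral converges at both ends. We denote Euler's constant by $\gamma_E$.

**Theorem 3.** *Fix $-7/32<\alpha<1/160$. There are $m_*>0$ and $b_*$ such that the following holds for $b\ge b_*$. For each integer $1\le n\le m_*b$, Model B has a simple QNF $m_n=\omega_n-i\gamma_n$ of parity $(-1)^n$. With $\Omega=n\pi/\Lambda$,*

$$
\omega_n=\Omega-\frac{\Omega^3}{32\Lambda}\left[\mathcal C(\alpha)-\frac{f_\infty}4\left(\ln\frac\Omega8+\gamma_E\right)\right]+O\!\left(\frac{\Omega^5\ln^2\Omega}b\right), \tag{26}
$$

$$
\gamma_n=\frac{\pi(1-160\alpha)}{256\Lambda}\,\Omega^3\left(1+\frac{\pi\Omega}4\right)+O\!\left(\frac{\Omega^5\ln^2\Omega}b\right). \tag{27}
$$

*The errors are uniform in $n$ and $b$. There are no other QNFs with $0<|m|\le m_*$ and $|\arg m|\le\pi/16$.*

*Proof.* We first solve the problem for a single wall, $\epsilon=0$, and then restore $\epsilon$.

*Step 1: the tail.* After a rescaling, the lemma applies with $\mu$ in place of $m$ and with

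$$
X=x+x_1,\qquad N=1+1/x,\qquad w=Fu^3.
$$

Choose $x_1=\frac43-128\alpha/f_\infty$. Then

$$
P=f_\infty X^{-3}[1+O(X^{-2})],\qquad \nu=2/X+O(X^{-2}),\qquad \beta=O(X^{-3}).
$$

The function $Y=P\lambda=\mu w\eta$ satisfies

$$
xY_x=-\mu^2Fu^2-\frac{Y^2}{Fu^4}. \tag{28}
$$

We will show that, at fixed $x$ and for $\mu\to0$ with $|\arg\mu|\le\pi/8$,

$$
Y=\mu^2y_1+\mu^4\left[y_2-\frac{f_\infty}4\ln(-i\mu)\right]+\frac{i\pi^2}8f_\infty\mu^5+O(\mu^6\ln^2|\mu|). \tag{29}
$$

Equations (13) and (14) give $\sup|d|\le C|\mu|^2+C\varepsilon_0\sup|d|$, so $d=O(\mu^2)$ on $\mathcal S$. Put $L=1+|\ln|\mu X||$. For $|\mu X|\le1$,

$$
\begin{aligned}
G^2&=1+\tfrac12\mu^2X^2+O(\mu^4X^4L),\\
\lambda_0&=\tfrac12\mu^2X-\tfrac14\mu^4X^3\left[\ln(-i\mu X/2)+\gamma_E\right]+O(\mu^6X^5L),\\
d&=\mu^2d_1(X)+O(\mu^4X^2L).
\end{aligned}\tag{30}
$$

The first two lines follow from the series for $K_2$. The third follows by inserting them in Eq. (13), where $d_1=P^{-1}\int_X^\infty P(\nu-\beta X'/2)\,dX'$ is bounded.

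Now write $Y=P\lambda_0+Pd$. Expand the integrand of Eq. (13) through order $\mu^4$ using Eq. (30), and integrate along the whole ray. Apart from one term, the remainder is $O(\mu^6L/X')$ for $|\mu X'|\le1$ and $O(\mu^4L/X'^3)$ beyond. Its integral is $O(\mu^6\ln^2|\mu|)$.

The exceptional term comes from the leading part $2f_\infty X'^{-4}$ of $P\nu$. With $p=-i\mu$, it equals

$$
\begin{aligned}
2f_\infty\mu^2\int_X^\infty\frac{G^2-1-\mu^2X'^2/2}{X'^4}\,dX'
&=\frac{f_\infty\mu^2p^3}2\int_{pX}^\infty\left(K_2^2(t)-\frac4{t^4}+\frac2{t^2}\right)dt\\
&=\frac{i\pi^2}8f_\infty\mu^5+O(\mu^6\ln|\mu|).
\end{aligned}\tag{31}
$$

Here the integral from $0$ to $\infty$ equals $\pi^2/4$. This is the value at $s=1$ of the analytic continuation of [21]

$$
\int_0^\infty t^{s-1}K_2^2(t)\,dt=\frac{2^{s-3}\,\Gamma(s/2)^2\,\Gamma(s/2+2)\,\Gamma(s/2-2)}{\Gamma(s)}.
$$

The remaining terms are real functions of $X$ multiplying $\mu^2$, $\mu^4$ and $\mu^4\ln(-i\mu)$. Those coming from $Pd$ tend to zero as $X\to\infty$. In that limit, the second line of Eq. (30) therefore gives

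$$
y_1\to0,\qquad y_2+\frac{f_\infty}4\left(\ln\frac X2+\gamma_E\right)\to0,
$$

and the coefficient of $\mu^4\ln(-i\mu)$ tends to $-f_\infty/4$.

Equation (28) forces this last coefficient to be constant. It also gives

$$
\partial_uy_1=\frac{Fu}{1-u},\qquad \partial_uy_2=\frac{y_1^2}{Fu^5(1-u)}.
$$

Thus $y_1$ is the function in Eq. (25). Equation (28) propagates the expansion to every fixed $x>0$, which proves Eq. (29). Integrating to $x\to0$, we find

$$
y_1+\ln x\to-1-\frac{16\alpha}3,\qquad y_2-\frac{y_1^3}3\to\mathcal C+\frac{f_\infty}4(\ln2-\gamma_E). \tag{32}
$$

*Step 2: the wall.* Put $s=\ln x$, $\eta=\tan\vartheta$ and $\chi=\vartheta+\mu s$. For any $\epsilon$, Eq. (10) becomes

$$
\chi_s=-\mu(\mathcal N-1)-\tfrac12(\ln w)_s\sin(2\chi-2\mu s). \tag{33}
$$

Let $s_0$ correspond to $X_0$. On $-2b\le s\le s_0$, both $\mathcal N-1$ and $(\ln w)_s$ are $O(e^s)$, uniformly in $b$.

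For $|\mu|\le1/8$ and $|\chi|\le1$, the right side of Eq. (33) is $O(e^{s/2}(|\mu|+|\chi|))$. Its Lipschitz constant in $\chi$ is $O(e^{s/2})$. Since $\vartheta(s_0)=O(\mu)$, Gronwall's inequality shows that for small $\mu$ the solution exists on the whole interval and is $O(\mu)$.

For $\epsilon=0$, $\chi(s)$ converges as $s\to-\infty$, uniformly for $(\mu,\vartheta(s_0))$ in a small polydisc. The limit is an odd analytic function of this pair, and its Taylor coefficients are the limits of those of $\chi(s)$. We may therefore expand $\vartheta=\arctan[Y/(\mu w)]$ using Eq. (29) and take the limit term by term. Since $w\to1$ exponentially, Eq. (32) gives for $\delta=2\chi(-\infty)$

$$
\delta=-\left(2+\frac{32\alpha}3\right)\mu+2\mu^3\left[\mathcal C-\frac{f_\infty}4\left(\ln\frac{-i\mu}2+\gamma_E\right)+\frac{i\pi^2}8f_\infty\mu\right]+O(\mu^5\ln^2|\mu|). \tag{34}
$$

*Step 3: finite $b$.* Restoring $\epsilon$ changes $\ln P$, $\nu$ and $X\beta$ by $O(\epsilon)$ on $\mathcal S$. By the contraction in the lemma, it changes $\vartheta(s_0)$ by $O(\epsilon\mu)$.

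The coefficients of Eq. (33) change by $O(\epsilon e^{-s})$, and the sine is $O(|\mu|e^{|s|/2})$. The resulting change in $\chi(-2b)$ is

$$
O\Big(|\mu|\epsilon\int_{-2b}^{s_0}e^{-s+|s|/2}\,ds\Big)=O(|\mu|e^{-b}).
$$

Extending the single-wall solution from $-2b$ to $-\infty$ also changes $\chi$ by $O(|\mu|e^{-b})$. Hence $\Phi=2\vartheta|_{y=0}$ equals $4\mu b+\delta(\mu)+O(|\mu|e^{-b})$, that is,

$$
\Phi=\Lambda m+\frac{m^3}{32}\left[\mathcal C-\frac{f_\infty}4\left(\ln\frac m8+\gamma_E\right)+\frac{i\pi f_\infty}8\left(1+\frac{\pi m}4\right)\right]+O\left(|m|^5\ln^2|m|+|m|e^{-b}\right). \tag{35}
$$

The QNFs are exactly the roots of $\Phi=n\pi$. Even $n$ gives $h_z(0)=0$, and odd $n$ gives $h(0)=0$.

Choose $m_*$ so that Eq. (35) holds for $|m|\le8m_*$. Since $\Phi=bm+O(|m|)$, Cauchy's estimate gives $\partial_m\Phi=b+O(1)$ on the convex sector $|m|\le4m_*$, $|\arg m|\le\pi/16$. For large $b$, $\Phi$ is therefore injective there, with nonzero derivative.

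For each $1\le n\le m_*b$, Rouché's theorem gives a root in $|m-n\pi/b|<n\pi/(10b)$. Conversely, a root in the sector with $0<|m|\le m_*$ has $0<n\pi\le2m_*b$, so it is one of these.

All these roots satisfy $|m|\ge c/b$, so the exponential error in Eq. (35) is absorbed in the other one. Equation (35) first gives $m_n=\Omega+O(\Omega^3|\ln\Omega|/b)$. One further substitution gives Eqs. (26) and (27). ∎

For $\alpha=0$, the constant $\mathcal C$ is the sum of $\int_0^1y_1^2u^{-i}du$ over $i=0,\dots,5$, with $1/(4u)$ subtracted from the last integrand. The six integrals are

$$
\tfrac56,\quad 2\zeta(3)-\tfrac32,\quad 1,\quad \tfrac{\pi^2}6-\tfrac12,\quad \tfrac{\pi^2}9+\tfrac13,\quad \tfrac{\pi^2}{12}+\tfrac{11}{16}.
$$

Hence

$$
\mathcal C(0)=2\zeta(3)+\frac{13\pi^2}{36}+\frac{41}{48}\approx6.8223 .
$$

By Eqs. (5) and (32), $\ell^2=f_\infty/(64\Lambda)$ up to exponentially small terms. Theorem 3 then gives

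$$
\gamma_n=\frac\pi4\,\ell^2\omega_n^3\left[1+\frac{\pi\omega_n}4+O(\omega_n^2\ln^2\omega_n)\right]. \tag{36}
$$

For $\alpha=0$ we have $A''<0$, so the scalar is real and Theorem 2 applies. Taking $b\to\infty$ at fixed $n$ shows that the constant $\pi/4$ in Eq. (23) cannot be increased, even for smooth branes.

Table I compares the formulas with the published values. Our entries are direct evaluations of Eqs. (26) and (27), with no fitted parameter.

| $b$ | $n$ | $\omega_n$, direct integration [9] | $\omega_n$, $\lambda$–$m^2$ estimate [9] | $\omega_n$, Eq. (26) | $10^4\gamma_n$, direct integration [9] | $10^4\gamma_n$, Eq. (27) |
|---|---|---|---|---|---|---|
| 10 | 1 | 0.32981 | 0.32403 | 0.32980 | 0.648 | 0.588 |
| 10 | 2 | 0.65446 | 0.64342 | 0.65444 | 7.80 | 5.68 |
| 10 | 3 | 0.96957 | 0.94392 | 0.96896 | 40.6 | 22.4 |
| 10 | 4 | 1.27261 | 1.22882 | 1.26851 | 142 | 61.0 |
| 5 | 1 | 0.68163 | 0.64807 | 0.68091 | 18.7 | 14.4 |

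*Table I. QNFs of Model B with $\alpha=0$.*

For these modes, Eq. (26) is at least ten times more accurate than the estimate of Ref. [9]. The damping rates converge more slowly, because their relative error is $O(\Omega^2\ln^2\Omega)$. Equation (27) is 9% low for the lowest mode at $b=10$, and it is not quantitative once $\Omega\gtrsim1$.

At $b=10$, the values in Ref. [9] give $\gamma_1(\alpha)/\gamma_1(0)=2.58$ for $\alpha=-0.01$ and $0.53$ for $\alpha=0.003$. The factor $1-160\alpha$ predicts $2.60$ and $0.52$. For $\alpha=0.006$, the ratio is $0.09$ against a predicted $0.04$. This case is close to the ghost boundary $f_\infty=0$, where our error constants are not uniform.

## IV. Conclusion and Discussion

We have shown that the absence of ghosts limits how well an $f(R)$ brane can trap massive gravitons. The transmission probability is bounded below by an explicit function of $m/\kappa$. At low frequency the damping rate is, to leading order, at least $\frac\pi4\ell^2\omega^3$, whatever the internal structure of the brane.

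The proofs of these bounds use only Eq. (3), the convexity of $g$, and, for QNMs, the tail condition. They therefore also cover several canonical scalars, and Einstein gravity with matter obeying the null energy condition. Theorem 1 needs no analyticity, so it survives any deformation that preserves convexity and $\kappa$, even one that moves individual QNFs substantially.

For the plateau brane, the progression found in Ref. [9] has spacing $\pi/(b-\frac12-\frac{8\alpha}3)$, with a cubic and logarithmic correction. The damping rates scale as $(1-160\alpha)n^3/b^4$ and saturate the general bound. The $R^2$ term thus has little effect on the spacing but controls the lifetimes through the value of $f_R$ in the far bulk.

Our results concern tensor perturbations of symmetric branes. We have not computed the constants $C$, $m_*$ and $b_*$, and Theorem 3 does not describe strongly damped overtones. The scalar sector and the crossover at $f_\infty\to0$ remain to be studied.
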